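\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\So}{S_\omega}
\newcommand{\dbar}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Weighted bounds for the Cauchy--Szeg\H{o} projection]
{The Cauchy--Szeg\H{o} projection on $C^2$ domains:\\ a counterexample and the linear $A_2$ bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subset\C^n$, $n\ge2$, be a bounded strongly pseudoconvex domain of class $C^2$, and let $\So$ be the Cauchy--Szeg\H{o} projection for a boundary measure $\omega$ with positive continuous density. Duong, Lanzani, Li and Wick state that the norm of $\So$ on $L^2(\psi)$ is at most $C(D,\omega)[\psi]_{A_2}^3$. We show that this is false in that generality, already on the ball, and that no other function of $[\psi]_{A_2}$ works for all $\omega$.

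We then prove the optimal bound $C(D,\omega)[\psi]_{A_2}$, on every such domain, when $\omega$ is the induced Lebesgue measure, the Leray--Levi measure, or a H\"older multiple of either. The proof is a direct estimate of the Cauchy--Szeg\H{o} kernel, with no $T(1)$ theorem and no operator inversion. For a general continuous density we deduce boundedness for all Muckenhoupt weights.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\C^n$, $n\ge 2$, be a bounded strongly pseudoconvex domain of class $C^2$, and let $\sigma$ be the induced Lebesgue measure on $bD$. As in \cite{DLLW}, a measure $\omega=\Lambda\sigma$ is called \emph{Leray Levi-like} if $\Lambda$ is positive and continuous. The Cauchy--Szeg\H{o} projection $\So$ is the orthogonal projection of $L^2(bD,\omega)$ onto the holomorphic Hardy space $H^2$. We write $\|T\|_{p,\psi}$ for the norm of an operator $T$ on $L^p(bD,\psi\sigma)$, tested on bounded functions.

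For smooth domains the $L^p$ theory of $\So$ rests on a description of its kernel \cite{BS,PS}. For $C^2$ domains, Lanzani and Stein \cite{LS} proved that $\So$ is bounded on $L^p$, $1<p<\infty$, and Wagner and Wick \cite{WW} proved that $\|S_\sigma\|_{p,\psi}<\infty$ for $\psi\in A_p$. The main result of Duong, Lanzani, Li and Wick \cite[Theorem 1.1]{DLLW} is the assertion that
\begin{equation}\label{E:claim}
\|\So\|_{2,\psi}\le C(D,\omega)\,[\psi]_{A_2}^3\qquad\text{for all }\psi\in A_2
\end{equation}
and every Leray Levi-like measure $\omega$.

Our aim was a simpler proof of this assertion at full strength. \emph{There is no such proof, because the assertion is false.} We give a short counterexample. We then keep the full class of domains and prove \eqref{E:claim}, with exponent $1$ in place of $3$, under a mild condition on $\omega$ that the two natural boundary measures satisfy.

The arguments of \cite{LS,WW,DLLW} compare $\So$ with a family of Cauchy integrals $\mathcal C_\epsilon$, bounded by the $T(1)$ theorem. They split $\mathcal C_\epsilon^\dagger-\mathcal C_\epsilon$ into a small part, which is inverted by a Neumann series, and a remainder that maps $L^1$ to $L^\infty$. In \cite[Section 4]{DLLW}, both $\epsilon$ and an auxiliary exponent $p$ are chosen in terms of $\psi$. The $L^1\to L^\infty$ norm of the remainder and the $L^p$ norm of $\So$ are nevertheless absorbed into a constant $C(\omega,D)$. This is the step that fails.

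We estimate the kernel of $\So$ instead. The functional $F\mapsto F(z)-F(z')$ is represented by an explicit kernel, which is antiholomorphic up to a small error with a small integral. Applied to the Cauchy--Szeg\H{o} kernel, this gives an inequality $N\le C+\frac12N$ for its Calder\'on--Zygmund constant $N$. The weighted bound is then an instance of the $A_2$ theorem, which \cite{DLLW} also uses. To know beforehand that $N<\infty$, we regularize $D$ and use the qualitative regularity of $\So$ on $C^\infty$ domains.

Several ideas are borrowed. The near symmetry of the Levi polynomial is the idea of Kerzman and Stein \cite{KS}. Its use at small scales on $C^2$ domains, and the use of Stokes' theorem to find cancellation, come from \cite{LS}. Freezing coefficients and absorbing the error is the method of Schauder theory. The counterexample was suggested by the pathologies of elliptic equations \cite{JMV} and of the obstacle problem \cite{Bl} with merely continuous data. Irregular weighted Bergman projections of another kind appear in \cite{Ze}.

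\subsection{Statement of the main results}

\begin{theorem}\label{T:false}
Let $D$ be the unit ball of $\C^n$, $n\ge2$. There are weights $\psi_1,\psi_2,\ldots\in A_1$ with the following property. For every sequence of positive numbers $M_m$ there is a Leray Levi-like measure $\omega$ such that
\[
\lim_{m\to\infty}\|\So\|_{p,\psi_m}/M_m=\infty\qquad\text{for every }1<p<\infty.
\]
\end{theorem}

The choice $M_m=[\psi_m]_{A_2}^3$ disproves \eqref{E:claim}, and any other function of the characteristic is excluded in the same way. So some condition on $\omega$ is needed. Let $\lambda$ be the Leray--Levi measure, recalled in Section \ref{S:2}.

\begin{theorem}\label{T:linear}
Let $D\subset\C^n$, $n\ge2$, be a bounded strongly pseudoconvex domain of class $C^2$. Let $\omega$ be a positive H\"older continuous multiple of $\sigma$ or of $\lambda$. Then $\So$ is a Calder\'on--Zygmund operator, and
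\[
\|\So\|_{p,\psi}\le C(D,\omega,p)\,[\psi]_{A_p}^{\max\{1,\frac1{p-1}\}},\qquad 1<p<\infty,\quad\psi\in A_p.
\]
In particular $\|\So\|_{2,\psi}\le C(D,\omega)[\psi]_{A_2}$.
\end{theorem}

No H\"older condition is imposed on the second derivatives of the defining function, so $d\lambda/d\sigma$ may be merely continuous. The exponent $1$ cannot be lowered (Remark \ref{R:examples}).

\subsection{Further results}
Theorem \ref{T:linear} shows that these projections are of weak type $(1,1)$. The closest earlier result we know is that of Stockdale and Wagner \cite{SW} for $C^3$ domains. For arbitrary Leray Levi-like measures, the following part of \eqref{E:claim} survives.

\begin{theorem}\label{T:general}
Let $D$ be as in Theorem \ref{T:linear}, let $\omega$ be any Leray Levi-like measure, and let $1<p<\infty$. There is a finite nondecreasing function $\Phi$, depending on $D$, $\omega$ and $p$, such that $\|\So\|_{p,\psi}\le\Phi([\psi]_{A_p})$ for all $\psi\in A_p$.
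\end{theorem}

This contains the boundedness results of \cite{LS,WW} quoted above, and our proof does not use them. By Theorem \ref{T:false}, no growth rate for $\Phi$ is valid for all $\omega$.

\subsection{Organization of this paper}
Section \ref{S:2} lists the background we use and proves Theorem \ref{T:false}. Section \ref{S:3} contains the kernel estimates. Theorems \ref{T:linear} and \ref{T:general} are deduced in Section \ref{S:4}.

\section{Preliminaries and proof of Theorem \ref{T:false}}\label{S:2}

Fix a $C^2$ defining function $\rho$ for $D$ that is strictly plurisubharmonic near $\overline D$. Write $\langle\sum G_idw_i,v\rangle=\sum G_iv_i$. The Leray--Levi measure $\lambda$ is the restriction to $bD$ of $(2\pi i)^{-n}\partial\rho\wedge(\dbar\partial\rho)^{n-1}$. Its density with respect to $\sigma$ is a positive continuous function of $\nabla\rho$ and $\nabla^2\rho$ \cite[Lemma VII.3.9]{Ra}.

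\medskip\noindent$\bullet$ \emph{Geometry.}
For $z,w\in\overline D$ put
\begin{gather*}
d(z,w)=|z-w|+|\langle\partial\rho(w),w-z\rangle|^{1/2},\qquad r(z)=|\rho(z)|^{1/2},\\
R(z,w)=r(z)+r(w)+d(z,w).
\end{gather*}
Clearly $|z-w|\le d(z,w)\lesssim|z-w|^{1/2}$. Since $\partial\rho$ is Lipschitz, $d$ is symmetric and satisfies the triangle inequality, both up to constants, and $|\rho(z)-\rho(w)|\lesssim d(z,w)^2$. Hence
\begin{equation}\label{E:tri}
R(z,w)\approx R(w,z)\lesssim1,\qquad R(z,w)\lesssim R(z,\zeta)+d(\zeta,w).
\end{equation}
On $bD$, the function $d$ is comparable to the quasi-distance of \cite{LS,DLLW}. For $x\in bD$ and small $t$, the set $\{w:d(w,x)<t\}$ is comparable to a box with $2$ sides of length $t^2$ and $2n-2$ sides of length $t$. It has surface measure $\approx t^{2n}$ and volume $\lesssim t^{2n+2}$; see \cite[Section 2]{LS}. Summing over dyadic values of $R$ gives, for $\theta>0$ and $z\in D$,
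\begin{equation}\label{E:int}
\int_{bD}\frac{d\sigma(w)}{R(w,z)^{2n+\theta}}\lesssim_\theta r(z)^{-\theta},\qquad
\int_D\frac{dV(w)}{R(w,z)^{2n+1}}\lesssim1.
\end{equation}

\medskip\noindent$\bullet$ \emph{The Cauchy--Szeg\H{o} kernel.}
The space $H^2$ consists of the holomorphic functions whose nontangential maximal function lies in $L^2(\sigma)$. We identify them with their nontangential limits, which exist almost everywhere \cite{St}. Let $K$ be the reproducing kernel of $H^2$ for the inner product of $L^2(\omega)$. Thus $K(z,a)=\overline{K(a,z)}$ and
\begin{equation}\label{E:rep}
\So f(a)=\int_{bD}f(w)\overline{K(w,a)}\,d\omega(w),\qquad a\in D.
\end{equation}
The Bochner--Martinelli formula holds on $H^2$ by exhaustion. It gives $|F(z)|\le C(s)\|F\|_{L^2(\omega)}$ when $r(z)\ge s$, and so
\begin{equation}\label{E:interior}
|K(z,a)|\le C(s)^2\qquad\text{if }r(z),r(a)\ge s.
\end{equation}

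\medskip\noindent$\bullet$ \emph{Muckenhoupt weights.}
Let $\langle\cdot\rangle_B$ denote the $\sigma$-average over a $d$-ball $B\subset bD$. Then $[\psi]_{A_p}=\sup_B\langle\psi\rangle_B\langle\psi^{1-p'}\rangle_B^{p-1}$ and $[\psi]_{A_1}=\sup_B\langle\psi\rangle_B/\operatorname{ess\,inf}_B\psi$. Replacing $d$ or $\sigma$ by a comparable quasi-distance or measure changes these numbers by bounded factors. The Hardy--Littlewood maximal operator is denoted by $\mathcal M$.

\medskip\noindent$\bullet$ \emph{Results quoted.}
The positive theorems use the following classical facts.
\begin{enumerate}
\item[(A)] \emph{The Cauchy--Fantappi\`e formula} \cite[Chapter IV]{Ra}. Let $\zeta\in D$, and let $G$ be a $(1,0)$-form of class $C^1$ near $bD$ with $\langle G,w-\zeta\rangle\neq0$ on $bD$. For $F$ holomorphic in $D$ and continuous on $\overline D$,
\[
F(\zeta)=\frac1{(2\pi i)^n}\int_{bD}F\,\frac{G\wedge(\dbar G)^{n-1}}{\langle G,w-\zeta\rangle^n}.
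\]
\item[(B)] \emph{Interior solvability of $\dbar$} \cite[Chapter IV]{Ho}. Let $U$ be bounded and pseudoconvex, and let $U'\Subset U$. Every smooth, bounded, $\dbar$-closed $(0,1)$-form $f$ on $U$ equals $\dbar v$ for a smooth $v$ with $\sup_{U'}|v|\le C(U,U')\sup_U|f|$.
\item[(C)] \emph{Qualitative regularity for smooth data} \cite{BS}. If $bD$ and the density of $\omega$ are $C^\infty$, then $\So$ is continuous on $C^\infty(bD)$. Now $K(\cdot,a)$ is the projection of the conjugate Bochner--Martinelli kernel with pole $a$. So in this case $K(\cdot,a)\in C^\infty(\overline D)$, with bounds locally uniform in $a\in D$.
\item[(D)] \emph{The $A_2$ theorem} (\cite{Hy}; in this setting \cite{AV} and \cite[Theorem 6.1]{Lo}). Let $T$ be bounded on $L^2(\omega)$ and be given by $\int T(x,y)f(y)\,d\omega(y)$ off the support of $f$. Suppose that $|T(x,y)|\lesssim d(x,y)^{-2n}$ and that, for some $\beta,c>0$,
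\[
|T(x,y)-T(x',y)|+|T(y,x)-T(y,x')|\lesssim\frac{d(x,x')^\beta}{d(x,y)^{2n+\beta}}
\]
whenever $d(x,x')\le c\,d(x,y)$. Such a $T$ is called a Calder\'on--Zygmund operator. It satisfies $\|T\|_{p,\psi}\lesssim_p[\psi]_{A_p}^{\max\{1,1/(p-1)\}}$.
\item[(E)] \emph{Openness of $A_p$} \cite{HPR}. There are $q\in(1,p)$ and $C$, depending only on $D$, $p$ and an upper bound for $[\psi]_{A_p}$, such that $[\psi]_{A_{p/q}}\le C$ and $\|\mathcal M\|_{p,\psi}\le C$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T:false}]
We construct a bounded function whose projection is a prescribed unbounded holomorphic function.

On the sphere, $|1-z_1|^{1/2}$ is comparable to the quasi-distance from $z$ to $(1,0,\dots,0)$, and $\sigma\{|1-z_1|<t\}\approx t^n$. It follows that, for $0<\delta<1$,
\begin{equation}\label{E:power}
\psi^\delta=|1-z_1|^{\delta-n}\quad\text{satisfies}\quad\int\psi^\delta\,d\sigma\approx\frac1\delta,\qquad[\psi^\delta]_{A_1}\lesssim\frac1\delta.
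\end{equation}
(A ball of radius $t$ either lies within distance $Ct$ of the pole, or $\psi^\delta$ is comparable to a constant on it.) Let $\delta_m=2^{-m-2}$ and $\psi_m=\psi^{\delta_m}$. Since $\int|1-z_1|^{-n}d\sigma=\infty$, Fatou's lemma provides $t_m\in(0,1)$ with
\begin{equation}\label{E:choice}
\int|1-t_mz_1|^{-\delta_m}\psi_m\,d\sigma\ge mM_m\int\psi_m\,d\sigma.
\end{equation}
For $\zeta$ in the unit disc $\mathbb D$ put
\[
u=1-|\zeta|^2,\qquad\phi(\zeta)=\sum_{m\ge1}\delta_m\log\frac2{1-t_m\zeta},\qquad F=e^\phi.
\]
We have $2\ge|1-t_m\zeta|\ge\frac12|1-\zeta|\ge\frac14u$ and $\sum\delta_m=\frac14$. Therefore
\begin{equation}\label{E:F}
|1-t_m\zeta|^{-\delta_m}\le|F(\zeta)|\le2|1-\zeta|^{-1/4}\qquad\text{for every }m.
\end{equation}
In particular $F(z_1)\in H^2$. The series $u\phi'=\sum\delta_mt_mu/(1-t_m\zeta)$ converges uniformly, so $u\phi'$ is continuous on $\overline{\mathbb D}$ and vanishes on the circle.

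Set $W=u^{n-1}F\,(u\overline{\phi'}-n\zeta)$. Differentiating gives
\[
\frac{\partial W}{\partial\zeta}=u^{n-2}\Lambda_0F,\qquad
\Lambda_0=n(n-1)|\zeta|^2-nu-2n\re(\zeta u\phi')+|u\phi'|^2.
\]
The function $\Lambda_0$ is \emph{real}, continuous on $\overline{\mathbb D}$, and equal to $n(n-1)\ge2$ on the circle. By \eqref{E:F}, $W$ tends to $0$ at the circle and $\partial W/\partial\zeta$ is integrable.

The map $z\mapsto z_1$ carries $\sigma$ to $c_nu^{n-2}dA$ \cite[1.4.5]{Ru}. Let $P$ be a holomorphic polynomial. Averaging over rotations of $(z_2,\dots,z_n)$ and then applying Stokes' theorem, we get
\[
\int_{bD}(\Lambda_0F)(z_1)\overline{P(z)}\,d\sigma
=c_n\int_{\mathbb D}\frac{\partial}{\partial\zeta}\Big(W\,\overline{P(\zeta,0,\dots,0)}\Big)\,dA=0.
\]
Polynomials are dense in $H^2$, so $\Lambda_0F\perp H^2$ in $L^2(\sigma)$.

Now define, as functions of $z_1$,
\[
\Lambda=\max\{\Lambda_0,1\},\qquad f=(1-\Lambda_0/\Lambda)F.
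\]
Then $\omega=\Lambda\sigma$ is Leray Levi-like. The function $f$ is continuous with compact support in $\mathbb D$, hence bounded. Since $\Lambda(F-f)=\Lambda_0F\perp H^2$, we have $\So f=F$. By Jensen's inequality, \eqref{E:F} and \eqref{E:choice},
\[
\|\So\|_{p,\psi_m}\ge\frac1{\|f\|_\infty}\cdot\frac{\int|F|\psi_m\,d\sigma}{\int\psi_m\,d\sigma}\ge\frac{mM_m}{\|f\|_\infty}.\qedhere
\]
\end{proof}

\begin{remark}\label{R:examples}
(a) The construction also works with $\phi=\big(\log\frac4{1-\zeta}\big)^{1/2}$, which gives an explicit density. The set $\{|1-z_1|<e^{-1/\delta^2}\}$ carries a fraction $\approx e^{-1/\delta}$ of the mass of $\psi^\delta$, and $|F|\ge e^{1/\delta}$ there. Hence $\|\So\|_{2,\psi^\delta}\gtrsim e^{1/(2\delta)}$, although $[\psi^\delta]_{A_2}\lesssim1/\delta$.

(b) On the ball, $S_\sigma$ maps the bounded function $\operatorname{Im}\log(1-z_1)$ to $\frac1{2i}\log(1-z_1)$. Therefore $\|S_\sigma\|_{2,\psi^\delta}\gtrsim1/\delta$, and the linear bound of Theorem \ref{T:linear} is optimal. See \cite[Theorem 1.7]{Xu} for all power weights.
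\end{remark}

\section{Quantitative estimates for the Cauchy--Szeg\H{o} kernel}\label{S:3}

Let $\omega$ be as in Theorem \ref{T:linear}. Since $|\nabla\rho|$ is Lipschitz and positive on $bD$, we can write
\[
\omega=h\mu,\qquad\mu=|\nabla\rho|\,\sigma\quad\text{or}\quad\mu=\lambda,
\]
where $h$ is positive and H\"older continuous of some order $\alpha\in(0,1)$. Extend $h$ to $\C^n$ with the same properties, and put $\beta=\alpha/2$.

\begin{proposition}\label{P:kernel}
For each $a\in D$, the function $K(\cdot,a)$ is continuous on $\overline D$. There is a constant $N$ such that, for all $z,z'\in\overline D$ and $a\in D$,
\begin{align}
|K(z,a)|&\le N\,R(z,a)^{-2n},\label{E:size}\\
|K(z,a)-K(z',a)|&\le N\,d(z,z')^\beta\big(R(z,a)^{-2n-\beta}+R(z',a)^{-2n-\beta}\big).\label{E:holder}
\end{align}
\end{proposition}

We first regularize. Mollify $\rho$ and $h$, and add small constants to the mollifications of $\rho$. This gives smooth $\rho_j$ and $h_j$ with $\rho_j>\rho$, with $\rho_j\to\rho$ in $C^2$ near $\overline D$, and with $h_j\to h$ uniformly. For large $j$, the domain $D_j=\{z\in D:\rho_j<0\}\Subset D$ is smooth and strongly pseudoconvex. Give it the measure $\omega_j=h_j\mu_j$, where $\mu_j$ is formed from $\rho_j$.

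The $h_j$ are uniformly $\alpha$-H\"older, and the constants in \eqref{E:tri}, \eqref{E:int} and \eqref{E:interior} are uniform in $j$. The functions $\nabla^2\rho_j$ and $\Gamma_j=d\lambda_j/d\omega_j$ have a common concave modulus of continuity $\varpi$, which we choose with $\varpi(t)\ge t$.

\emph{Until Step 3 below we work on $D_j$, with $j$ large, and omit the index. All implied constants are independent of $j$.}

\begin{lemma}\label{L:key}
Fix $L\ge1$, and let $s>0$ be small enough in terms of $L$. Suppose that $z,z'\in D$ satisfy
\begin{equation}\label{E:pair}
r(z),\,r(z')\ge s,\qquad d(z,z')\le Ls.
\end{equation}
Then there are $k\in C^\infty(\overline D)$, holomorphic in $D$, and $e\in C(bD)$ such that
\[
F(z)-F(z')=\int_{bD}F\,(\bar k+e)\,d\omega
\]
for all $F$ holomorphic in $D$ and continuous on $\overline D$. With $R=R(w,z)$ and $\eta(s)=\varpi(\sqrt s)^{1-\alpha}$, they satisfy
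\[
|k(w)|\lesssim\frac s{R^{2n+1}}\ \text{ on }\overline D,\qquad
|e(w)|\lesssim\frac{\eta(s)\,s^\alpha}{R^{2n+\alpha}}\ \text{ on }bD,\qquad
\Big|\int_{bD}e\,d\omega\Big|\lesssim s^\alpha.
\]
\end{lemma}

\begin{proof}
\emph{The Levi polynomial with frozen coefficients.}
Let $Q_{il}=\partial^2\rho(z)/\partial z_i\partial z_l$, let $Q(v)=\sum Q_{il}v_iv_l$, and let $\mathcal L$ be the complex Hessian form of $\rho$ at $z$. Put
\[
g(w,\zeta)=-\rho(w)+\langle\partial\rho(w),w-\zeta\rangle-\tfrac12Q(w-\zeta).
\]
This is holomorphic in its second variable. Let $w,\zeta$ lie in the Euclidean ball $B(z,t)$. By Taylor's formula, each of $2\re g(w,\zeta)$ and $g(w,\zeta)+g(\zeta,w)$ equals
\[
-\rho(w)-\rho(\zeta)+\mathcal L(w-\zeta)+O\big(\varpi(t)|w-\zeta|^2\big).
\]
Subtracting the two expressions gives
\begin{equation}\label{E:sym}
\big|g(\zeta,w)-\overline{g(w,\zeta)}\big|\lesssim\varpi(t)|w-\zeta|^2.
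\end{equation}
Moreover, there are fixed $\kappa,c>0$ such that
\begin{equation}\label{E:re}
2\re g(w,\zeta)\ge-\rho(w)-\rho(\zeta)+c|w-\zeta|^2,\qquad w,\zeta\in B(z,\kappa).
\end{equation}
Together with the definition of $g$, this shows that $|g(w,\zeta)|\approx R(w,\zeta)^2$ for $w,\zeta\in\overline D\cap B(z,\kappa)$.

From now on $Ls\le\kappa/4$ and $\zeta\in\{z,z'\}$. By \eqref{E:pair}, $R(w,\zeta)\approx R\ge s$ for $w\in\overline D$. The quantities $|\rho(z)-\rho(z')|$ and $|\langle\partial\rho(z),z-z'\rangle|$ are $O(s^2)$, and $|z-z'|\lesssim s$. Since $\partial\rho$ is Lipschitz, it follows that
\begin{equation}\label{E:lip}
|g(w,z)-g(w,z')|+|g(z,w)-g(z',w)|\lesssim sR,\qquad w\in\overline D.
\end{equation}
Fix a cutoff $\chi\in C_c^\infty(B(z,\kappa))$ with $0\le\chi\le1$, $\chi=1$ on $B(z,\kappa/2)$ and $|\nabla\chi|\lesssim1$.

\smallskip\noindent\emph{A reproducing kernel.}
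Apply (A) to the form
\[
G=\chi(w)\Big(\partial\rho(w)-\frac12\sum_{i,l}Q_{il}(w_l-\zeta_l)\,dw_i\Big)+(1-\chi(w))\sum_i(\bar w_i-\bar\zeta_i)\,dw_i.
\]
On $bD$ the denominator $\langle G,w-\zeta\rangle$ is $g_\zeta=\chi g(w,\zeta)+(1-\chi)|w-\zeta|^2$, and $|g_\zeta|\approx R^2$ by \eqref{E:re}. We obtain
\[
F(\zeta)=\int_{bD}Fc_\zeta\,d\omega,\qquad c_\zeta=\Gamma\,\nu_\zeta\,g_\zeta^{-n},
\]
where $\nu_\zeta$ is the density of $(2\pi i)^{-n}G\wedge(\dbar G)^{n-1}$ with respect to $\lambda$. It is a polynomial in $\zeta,\bar\zeta$ with bounded coefficients. On $B(z,\kappa/2)$ we have $\dbar G=\dbar\partial\rho$, so $\nu_\zeta(w)=1+O(|w-\zeta|)$. By \eqref{E:lip},
\begin{equation}\label{E:cdiff}
|c_z-c_{z'}|\lesssim sR^{-2n-1}.
\end{equation}

\smallskip\noindent\emph{The holomorphic function $k$.}
Let $x\in bD$ be a point nearest to $z$, so that $|w-x|\le2R$ for $w\in bD$. Put $\phi_\zeta(w)=\Gamma(x)\chi(w)g(\zeta,w)^{-n}$ for $w\in\overline D$. Then
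\begin{equation}\label{E:close}
|c_\zeta-\overline{\phi_\zeta}|\lesssim\varpi(R)R^{-2n}\qquad\text{on }bD.
\end{equation}
On $B(z,\kappa/2)$ this follows from \eqref{E:sym} and the estimates for $\Gamma$ and $\nu_\zeta$. Elsewhere $R\approx1$ and it is trivial.

Choose a pseudoconvex neighbourhood $U$ of the closure of the original domain, independent of $j$, on which $\rho<c\kappa^2/32$. By \eqref{E:re}, $\re g(\zeta,w)\gtrsim1$ for $w\in U\cap\operatorname{supp}\dbar\chi$. So
\[
f=\Gamma(x)\big(g(z,\cdot)^{-n}-g(z',\cdot)^{-n}\big)\dbar\chi
\]
is smooth and $\dbar$-closed on $U$, and $|f|\lesssim s$. By (B), $f=\dbar v$ with $|v|\lesssim s$ on $\overline D$. Define
\[
k=\phi_z-\phi_{z'}-v,\qquad e=c_z-c_{z'}-\bar k.
\]
Then $k$ is holomorphic, the representation formula holds, and \eqref{E:lip} gives the bound for $k$. By that bound, \eqref{E:cdiff} and \eqref{E:close},
\[
|e|\lesssim R^{-2n}\min\{\varpi(R),s/R\}.
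\]
The minimum is at most $\varpi(\sqrt s)$, as one sees by separating $R\le\sqrt s$ from $R>\sqrt s$. It is also at most $s/R$. Hence it is at most $\eta(s)(s/R)^\alpha$.

\smallskip\noindent\emph{The integral of $e$.}
Taking $F=1$ shows that $|\int e\,d\omega|=|\int k\,d\omega|$. Since $k$ is holomorphic, the theorems of Green and Stokes give
\[
\int_{bD}k\,|\nabla\rho|\,d\sigma=\int_Dk\,\Delta\rho\,dV,\qquad
\int_{bD}k\,d\lambda=\frac1{(2\pi i)^n}\int_Dk\,(\dbar\partial\rho)^n.
\]
In either case $|\int k\,d\mu|\lesssim\int_D|k|\,dV\lesssim s$, by \eqref{E:int}. By \eqref{E:int} again,
\[
\int_{bD}|k|\,|h-h(x)|\,d\mu\lesssim s\int_{bD}R^{-2n-1+\alpha}\,d\sigma\lesssim s\,r(z)^{\alpha-1}\le s^\alpha.
\]
Therefore $|\int k\,d\omega|\lesssim s^\alpha$.
\end{proof}

The last paragraph is the only place where the special form of $\omega$ matters.

\begin{proof}[Proof of Proposition \ref{P:kernel}]
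We push points into the domain by setting $z^t=z-C_0t^2\nabla\rho(z)$. For small $C_0t^2$, Taylor's formula gives $\rho(z^t)\le\rho(z)-\frac12C_0t^2|\nabla\rho(z)|^2$. Also $|\rho|+|\nabla\rho|^2\gtrsim1$ on $\overline D$. So we can fix $C_0$ large, and then $t_0\le1$ small, such that
\begin{equation}\label{E:lift}
z^t\in D,\qquad r(z^t)\ge\max\{r(z),t\},\qquad d(z,z^t)\lesssim t
\end{equation}
for all $z\in\overline D$ and $0<t\le t_0$. Fix $L$ so large that $d(z,z^t)$, $d(z^t,z)$ and $d(z^t,z^{t/2})$ are at most $Lt/2$, and that $d(z^t,(z')^t)\le Lt$ whenever $d(z,z')\le t$.

Let $\tau>0$. Let $N$ be the least constant for which \eqref{E:size} and \eqref{E:holder} hold for all $a$ with $r(a)\ge\tau$. By (C), $N$ is finite. We bound it independently of $\tau$ and $j$.

\smallskip\noindent\emph{Step 1: an improved estimate at interior points.}
We claim that for each $\epsilon>0$ there is $C_\epsilon\ge1$, independent of $\tau$ and $j$, such that
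\begin{equation}\label{E:step}
|K(z,a)-K(z',a)|\le(C_\epsilon+\epsilon N)\,s^\beta R(z,a)^{-2n-\beta}
\end{equation}
whenever $0<s\le1$, the pair $z,z'$ satisfies \eqref{E:pair}, and $r(a)\ge\max\{s,\tau\}$.

Let $s$ be small, and write $F=K(\cdot,a)$ and $R_0=R(z,a)$. By \eqref{E:rep}, $\int F\bar k\,d\omega=\overline{k(a)}$. So Lemma \ref{L:key} gives
\[
F(z)-F(z')=\overline{k(a)}+F(z)\int e\,d\omega+\int(F-F(z))\,e\,d\omega.
\]
Recall that $s\le R_0\lesssim1$ and $\alpha=2\beta$. The first term is $\lesssim s^\beta R_0^{-2n-\beta}$. By \eqref{E:size}, the second is $\lesssim Ns^{2\beta}R_0^{-2n-\beta}$. By \eqref{E:holder}, the third is
\[
\lesssim N\eta(s)s^{2\beta}\int_{bD}R(w,z)^{-2n-\beta}\big(R_0^{-2n-\beta}+R(w,a)^{-2n-\beta}\big)\,d\sigma(w).
\]
For each $w$, one of $R(w,z)$ and $R(w,a)$ is $\gtrsim R_0$. Since $r(z),r(a)\ge s$, \eqref{E:int} shows that the integral is $\lesssim s^{-\beta}R_0^{-2n-\beta}$. Altogether,
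\[
|F(z)-F(z')|\lesssim\big(1+N(s^\beta+\eta(s))\big)\,s^\beta R_0^{-2n-\beta}.
\]
As $\eta(s)\to0$, this proves \eqref{E:step} for $s$ below a threshold depending on $\epsilon$. Above that threshold, \eqref{E:step} follows from \eqref{E:interior}.

\smallskip\noindent\emph{Step 2: summation over scales.}
Write $M=C_\epsilon+\epsilon N$. Let $z\in\overline D$ and $r(a)\ge\tau$, and again put $R_0=R(z,a)$. Define $a_t=a$ if $t\le r(a)$, and $a_t=a^t$ otherwise. Then $r(a_t)\ge\max\{t,\tau\}$. For $P(t)=K(z^t,a_t)$ we have
\[
P(t)-P(t/2)=\big[K(z^t,a_t)-K(z^t,a_{t/2})\big]+\big[K(z^t,a_{t/2})-K(z^{t/2},a_{t/2})\big].
\]
Estimate \eqref{E:step} with $s=t/2$ applies to the second bracket. The first bracket vanishes unless $t>r(a)$. In that case $r(z^t)\ge t>\tau$, so \eqref{E:step} applies to its complex conjugate $K(a_t,z^t)-K(a_{t/2},z^t)$. By \eqref{E:tri} and \eqref{E:lift}, the values of $R$ that occur are $\gtrsim t+R_0$. Thus
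\[
|P(t)-P(t/2)|\lesssim M\,t^\beta(t+R_0)^{-2n-\beta}.
\]
Since $P(t)\to K(z,a)$ as $t\to0$, summing over $t,t/2,t/4,\ldots$ yields
\begin{equation}\label{E:sum}
|K(z,a)-K(z^t,a_t)|\lesssim M\min\big\{R_0^{-2n},\ t^\beta R_0^{-2n-\beta}\big\}.
\end{equation}

Taking $t=t_0$ and using \eqref{E:interior}, we get \eqref{E:size} with constant $CM$. This also gives \eqref{E:holder} with constant $CM$ when $d(z,z')>t_0$. If $0<d(z,z')\le t_0$, take $t=d(z,z')$. Apply \eqref{E:sum} to $z$ and to $z'$, and apply \eqref{E:step} with $s=t$ to $K(z^t,a_t)-K((z')^t,a_t)$. Again \eqref{E:holder} follows with constant $CM$.

Hence $N\le C(C_\epsilon+\epsilon N)$, where $C$ does not depend on $\epsilon$, $\tau$ or $j$. Choosing $\epsilon=1/(2C)$ gives $N\le2CC_\epsilon$. Now let $\tau\to0$.

\smallskip\noindent\emph{Step 3: passage to the $C^2$ domain.}
We restore the index $j$ and fix $a\in D$. By Step 2, the functions $F_j=K_j(\cdot,a)$ are uniformly bounded and uniformly H\"older continuous on $\overline{D_j}$. Extend them to $\overline D$ with such bounds. A subsequence converges uniformly to a function $F_\infty$, which is continuous on $\overline D$ and holomorphic in $D$.

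Let $X$ be a smooth vector field close to the inner unit normal of $bD$. By the implicit function theorem, $bD_j=\{w+\theta_j(w)X(w):w\in bD\}$, where $\theta_j>0$ and $\theta_j\to0$ in $C^1(bD)$. In this parametrization the density of $\omega_j$ tends uniformly to that of $\omega$, and the points of $bD_j$ approach $bD$ nontangentially. For $F\in H^2$, dominated convergence with the nontangential maximal function of $F$ gives
\[
F(a)=\int_{bD_j}F\,\overline{F_j}\,d\omega_j\longrightarrow\int_{bD}F\,\overline{F_\infty}\,d\omega.
\]
So $F_\infty=K(\cdot,a)$. The estimates \eqref{E:size} and \eqref{E:holder} pass to the limit for $z,z'\in D$, and extend to $\overline D$ by continuity.
\end{proof}

\section{Proofs of Theorems \ref{T:linear} and \ref{T:general}}\label{S:4}

\begin{proof}[Proof of Theorem \ref{T:linear}]
Since $K(z,a)=\overline{K(a,z)}$, estimate \eqref{E:holder} holds in each variable. So $K$ extends continuously to $\overline D\times\overline D$ minus the boundary diagonal, with the same estimates. On $bD\times bD$ we have $R=d$, and these are the kernel conditions in (D).

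In \eqref{E:rep}, let $a$ tend nontangentially to a point $x\notin\operatorname{supp}f$. This gives $\So f(x)=\int K(x,w)f(w)\,d\omega(w)$ for almost every such $x$. Finally, $\So$ is bounded on $L^2(\omega)$ because it is an orthogonal projection. Now apply (D).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
We use the splitting into a small and a smoothing part from \cite{LS}, and the self-improvement of weights as in \cite{WW}. Write $\omega=\Lambda\sigma$, $S=S_\sigma$ and $Y=L^p(\psi\sigma)$. Constants in this proof depend only on $D$, $\omega$, $p$ and an upper bound for $[\psi]_{A_p}$. By Theorem \ref{T:linear} and (E), the norms of $S$ and $\mathcal M$ on both $Y$ and $L^2(\sigma)$ are at most such a constant $B$.

Let $f$ be bounded and $F=\So f$. Then $SF=F$ and $S(\Lambda F)=S(\Lambda f)$. Choose $\ell\in C^\infty(\C^n)$ such that $b=\ell\Lambda-1$ satisfies $|b|\le1/(4B)$ on $bD$. Then
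\begin{equation}\label{E:toeplitz}
F+S(bF)+[\ell,S](\Lambda F)=\ell\,S(\Lambda f).
\end{equation}
Let $K$ be the kernel of $S$. The commutator $[\ell,S]$ is the integral operator with kernel $(\ell(x)-\ell(w))K(x,w)=O(d(x,w)^{1-2n})$. This follows from \eqref{E:rep} and \eqref{E:size} by dominated convergence as $a\to x$ along the normal, where $R(a,w)\gtrsim d(x,w)$.

Split this kernel at $d(x,w)=t$. We obtain $[\ell,S]\Lambda=E_1+E_2$, with
\[
|E_1g|\le Ct\,\mathcal Mg,\qquad|E_2g|\le Ct^{1-2n}\|g\|_{L^1(\sigma)}.
\]
Take $t=1/(4CB)$. Then $E=Sb+E_1$ has norm at most $1/2$ on both $Y$ and $L^2(\sigma)$, and \eqref{E:toeplitz} reads
\[
(I+E)F=\ell\,S(\Lambda f)-E_2F.
\]
The right side lies in both spaces, and the Neumann series converges in both. Hence $F\in Y$ and
\begin{equation}\label{E:apriori}
\|F\|_Y\lesssim\|f\|_Y+\|1\|_Y\|F\|_{L^1(\sigma)}.
\end{equation}

First take $\psi=1$ and $p\ge2$. Then $\|F\|_{L^1}\lesssim\|f\|_{L^2}\lesssim\|f\|_{L^p}$, so \eqref{E:apriori} shows that $\So$ is bounded on $L^p$. By self-adjointness it is bounded on $L^q$ for all $1<q<\infty$.

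For general $\psi\in A_p$, take $q$ from (E). H\"older's inequality and the $A_{p/q}$ condition on the ball $bD$ give $\|1\|_Y\|f\|_{L^q(\sigma)}\lesssim\|f\|_Y$. Since $\|F\|_{L^1(\sigma)}\lesssim\|f\|_{L^q(\sigma)}$, estimate \eqref{E:apriori} becomes $\|F\|_Y\lesssim\|f\|_Y$.
\end{proof}

\end{document}
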